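\documentclass[preprint,prd,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\usepackage{hyperref}

\begin{document}

\title{The Ratio of Neutrino Mass Splittings from $SU(6)$ Grand Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a theory of Dirac neutrinos in which the ratio
$R=\Delta m^2_{31}/\Delta m^2_{21}$ is set by the grand unifying group.
In $SU(6)$ the left- and right-handed neutrinos can share a multiplet.
This has been used to predict an inverted spectrum, which the data now
disfavor. We show that if the masses are generated instead by one
vector-like fermion in the adjoint representation, then at tree level one
neutrino is massless, the ordering is normal, and $R>30$ for arbitrary
Yukawa couplings. The bound is approached when the adjoint mixes strongly
with the leptons. With a family-dependent $Z_3$ symmetry we obtain
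$R=36-6\sin^2\theta$, where $\theta$ is a mixing angle at the unification
scale, so that $30<R<36$ throughout the parameter space. The measured
value is $33.7\pm0.4$. For $SU(N)$ the numbers 30 and 36 become $N(N-1)$
and $N^2$, and only $N=6$ is viable. Planck-suppressed operators and loops
are estimated to shift $m_2/m_3$ by several percent. The sum of the
neutrino masses is predicted to be 59 meV, and neutrinoless double beta
decay is forbidden.
\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments have now measured both neutrino mass splittings to
about one percent~\cite{JUNO,NuFit}. For normal ordering their ratio is
\begin{equation}
R\equiv\frac{\Delta m^2_{31}}{\Delta m^2_{21}}=33.74\pm0.38\,.
\label{Rexp}
\end{equation}
The ordering is not yet established, but the normal one is preferred.
Global fits favor it by up to $\Delta\chi^2\simeq14$, depending on which
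atmospheric data are included~\cite{NuFit,Valencia}. In $\Lambda$CDM
cosmology the limit $\sum m_i<0.064$ eV~\cite{DESI} points the same way.
It is also unknown whether neutrinos are Dirac or Majorana fermions.

Grand unified theories (GUTs)~\cite{GG} can turn ratios of fermion masses
into Clebsch--Gordan coefficients, a familiar example being the factor of
three between the muon and the strange quark~\cite{GJ}. It is harder to do
this for $R$, which compares different families, because the gauge group
does not act on the family index. Chacko, Dev, Mohapatra and
Thapa~\cite{CDMT} observed that in $SU(6)$~\cite{Kim,FYY} the gauge
symmetry can nevertheless constrain the flavor structure. The lepton
doublet and the right-handed neutrino lie in the same $\bar{\bf 6}$, and
their coupling to an antisymmetric Higgs tensor is skew-symmetric in
flavor. For Dirac neutrinos this gives two degenerate states and a
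massless one. The ordering is then inverted, and the solar splitting comes
from Planck-suppressed operators, which fix it only in order of magnitude.

In this paper we show that the same framework can predict the normal
ordering, together with the size of $R$. We generate the neutrino masses
through a single vector-like fermion in the ${\bf 35}$ of $SU(6)$. At tree
level, and with no assumption about the flavor structure of its couplings,
we find $m_1=0$ and $R>30$. If one family is distinguished from the other
two by a $Z_3$ symmetry, this sharpens to
\begin{equation}
30<R<36\,,\qquad\text{that is,}\qquad
\frac16<\frac{m_2}{m_3}<\frac1{\sqrt{30}}\,.
\label{window}
\end{equation}
No choice of couplings or masses takes the tree-level spectrum outside
this window. Given the atmospheric splitting, the solar splitting must
therefore lie between $6.98\times10^{-5}$ and $8.38\times10^{-5}$ eV$^2$.
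The measured value is $7.45\times10^{-5}$ eV$^2$.

The origin of these numbers is most easily seen when the adjoint is very
heavy. Let $y_i$ and $\lambda_i$ be its couplings to the $\bar{\bf 6}$ of
family $i$ through the Higgs fields that break the electroweak symmetry
and $SU(6)$, respectively. The propagator of a traceless tensor contains
the factor $\delta^a_d\delta^c_b-\frac16\delta^a_b\delta^c_d$. The two
terms attach the left- and right-handed neutrinos to the two vertices in
opposite ways, so that
\begin{equation}
(M_\nu)_{ij}\ \propto\ y_i\lambda_j-\tfrac16\,\lambda_i y_j\,.
\label{fierz}
\end{equation}
One messenger therefore gives mass to two neutrinos. If $y$ and $\lambda$
are orthogonal, their masses are in the ratio $1:6$. The skew-symmetric
matrix of Ref.~\cite{CDMT} can be written in the same form, with $1$ in
place of $\frac16$. For a lighter adjoint, mixing with the leptons must be
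included to all orders. We will see that this can raise $1/6$ only as far
as $1/\sqrt{30}$.

Several ingredients of this construction are well known. The exchange of a
heavy vector-like fermion is the Dirac seesaw~\cite{RW,RS}. Adjoint
fermions have been used to generate Majorana masses in $SU(5)$~\cite{BS}
and in 3-3-1 models~\cite{BFGV}. A single heavy Dirac fermion can produce
a Majorana mass matrix of rank two~\cite{GHHH}, but that matrix is
symmetric in the two coupling vectors and its mass ratio is unrestricted.
A mild hierarchy has also been attributed to loop factors~\cite{HI}, or
correlated with the mixing angles through flavon alignment~\cite{King}.
The empirical relation $R\simeq(1+\sqrt2)^4$ was noted in
Ref.~\cite{Alikhanov}.

Among later theories of Dirac neutrinos, the $SU(6)$ model of
Ref.~\cite{Ma} explains the smallness of the masses, and the model of
Ref.~\cite{DGSS} predicts a massless state for either ordering. The
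$SU(5)\times SU(5)$ theory of Ref.~\cite{BMT} predicts the normal
ordering, the lightest mass and the $C\!P$ phase. All of these take both
splittings from experiment. To our knowledge, the texture in
Eq.~\eqref{fierz} and the determination of $R$ by the gauge group are new.

In Section~\ref{sec:frame} we describe the fields and symmetries. In
Section~\ref{sec:dirac} we derive the spectrum, study the corrections to
it, and compare it with the data. In Section~\ref{sec:other} we examine
other messengers and other unitary groups. We conclude in
Section~\ref{sec:concl}.

\section{The Framework}\label{sec:frame}

We start from the Dirac model of Ref.~\cite{CDMT}. Each family consists of
left-handed fermions $\chi^a$ and $\hat\chi^a$ in the $\bar{\bf 6}$ and
$\psi_{ab}$ in the ${\bf 15}$. The index $a=1$ is a singlet under the
Standard Model (SM), $a=2,3$ are weak indices and $a=4,5,6$ are color
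indices:
\begin{equation}
\chi=(\nu^c\,|\,\nu,\ell\,|\,d^c)^T,\qquad
\hat\chi=(N^c\,|\,\hat L\,|\,\hat D^c)^T .
\end{equation}
The scalars are $\hat H$ and $H$ in the $\bar{\bf 6}$, $\Delta$ in the
$\overline{\bf 15}$, an adjoint $\Sigma$ and a singlet $\sigma$. Besides
$\langle\sigma\rangle$, their nonzero vacuum expectation values (VEVs) are
\begin{equation}
\langle\hat H^1\rangle=M,\quad
\langle H^2\rangle=v_d,\quad
\langle\Delta^{12}\rangle=v_u,\quad
\langle\Sigma\rangle=\hat M\,
{\rm diag}\big(0,-\tfrac32,-\tfrac32,1,1,1\big),
\end{equation}
with $M\sim\hat M\sim M_{\rm GUT}\sim10^{16}$ GeV. We take $v_u\sim v_d$.
As in Ref.~\cite{CDMT}, this vacuum is assumed, and we do not address
doublet-triplet splitting or the thresholds needed for gauge coupling
unification.

We make two changes to this model. First, we add left-handed fermions $F$
and $\bar F$ in the ${\bf 35}$. We write them as traceless matrices with
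kinetic terms ${\rm Tr}(F^\dagger i\bar\sigma^\mu D_\mu F)$, and likewise
for $\bar F$. Second, we take $\Sigma$ to be complex and charged under a
$Z_3$ symmetry. The charges are listed in Table~\ref{tab:charges}. We
consider two choices for the $Z_3$. In Model A it distinguishes $\chi_3$
from $\chi_{1,2}$, while in Model B it treats all families alike. The
gauge theory remains asymptotically free, with one-loop coefficient
$-22+14+3=-5$ from the gauge bosons, fermions and scalars.

\begin{table}[t]
\begin{tabular}{||c|c|c|c|c|c|c||}
\hline\hline
\multicolumn{2}{||c|}{Multiplet} & $SU(6)$ & $Z_4$ & $Z_7$ &
$Z_3$ (Model A) & $Z_3$ (Model B)\\ \hline
 & $\chi_{1,2}$ & $\bar{\bf 6}$ & $+1$ & $+4$ & $+1$ & $0$\\
 & $\chi_{3}$ & $\bar{\bf 6}$ & $+1$ & $+4$ & $0$ & $0$\\
fermion & $\hat\chi_i$ & $\bar{\bf 6}$ & $-1$ & $-1$ & $0$ & $+1$\\
 & $\psi_i$ & ${\bf 15}$ & $+1$ & $+1$ & $0$ & $-1$\\
 & $F$ & ${\bf 35}$ & $+1$ & $+4$ & $0$ & $0$\\
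 & $\bar F$ & ${\bf 35}$ & $-1$ & $-4$ & $0$ & $0$\\ \hline
 & $H$ & $\bar{\bf 6}$ & $+2$ & $+2$ & $+1$ & $0$\\
 & $\hat H$ & $\bar{\bf 6}$ & $0$ & $0$ & $0$ & $0$\\
scalar & $\Delta$ & $\overline{\bf 15}$ & $+2$ & $+2$ & $0$ & $+1$\\
 & $\Sigma$ & ${\bf 35}$ & $0$ & $0$ & $+1$ & $+1$\\
 & $\sigma$ & ${\bf 1}$ & $0$ & $+1$ & $0$ & $0$\\
\hline\hline
\end{tabular}
\caption{Fields and discrete charges. Apart from $F$ and $\bar F$, the
$Z_4\times Z_7$ charges are those of Ref.~\cite{CDMT}.}
\label{tab:charges}
\end{table}

The charged fermions obtain their masses from
\begin{equation}
-{\cal L}_Y=\hat\lambda_{ij}\psi_i\hat\chi_j\hat H
+y_{u,ij}\psi_i\psi_j\Delta^\dagger
+\frac{\psi_{i,ab}}{M_{\rm Pl}}
\Big[h_{ij}\chi_j^a(\Sigma_jH)^b+h'_{ij}(\Sigma_j\chi_j)^aH^b\Big]
+{\rm h.c.}
\label{LY}
\end{equation}
Here $\Sigma_j=\Sigma$, except that $\Sigma_3=\Sigma^\dagger$ in Model A.
The first term pairs $\hat L$ and $\hat D^c$ with the non-SM fields in
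$\psi$ at the GUT scale. The second gives mass to the up-type quarks, and
the last two to the down-type quarks and charged leptons.

The neutrino masses arise from
\begin{equation}
-{\cal L}_F=M_F\,\bar F^a{}_bF^b{}_a
+\lambda_i\,\hat H^\dagger_a\bar F^a{}_b\chi_i^b
+\tilde y_i\,\frac{\sigma}{M_{\rm Pl}}\,H^\dagger_aF^a{}_b\chi_i^b
+{\rm h.c.},
\label{LF}
\end{equation}
and we define $y_i=\tilde y_i\langle\sigma\rangle/M_{\rm Pl}$. The $Z_4$
forbids the terms $FF$ and $\bar F\bar F$, as well as the two couplings in
Eq.~\eqref{LF} with $F$ and $\bar F$ interchanged. In both models the
$Z_3$ forbids $\Sigma F\bar F$, which would split the adjoint. It also
forbids the skew-symmetric term
$\sigma\chi_i\chi_j\Delta^\dagger/M_{\rm Pl}$ of Ref.~\cite{CDMT}. In
Model B the vectors $y$ and $\lambda$ are arbitrary. In Model A,
\begin{equation}
y=(y_1,y_2,0),\qquad\lambda=(0,0,\lambda_3).
\label{orth}
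\end{equation}

The only other renormalizable Yukawa couplings allowed are $\psi F\Delta$
and, in Model B, $H^\dagger\bar F\hat\chi$. Every neutral fermion in
$\psi$ or $\bar F$ is superheavy. These two couplings, like those in
Eq.~\eqref{LY}, therefore give no mass term between two light neutral
fermions at first order in the electroweak VEVs.

The light neutral fermions are three each of $\nu$, $\nu^c$ and $N^c$.
Their masses obey two selection rules to all orders in perturbation
theory. First, the product of the $Z_4$ generator with the element $-1$ of
$SU(2)_L$ leaves every VEV invariant. It multiplies $\nu^c$ by $i$, and
$\nu$ and $N^c$ by $-i$. The only possible mass terms are then
$\nu^c\nu$ and $\nu^cN^c$, so the neutrinos are Dirac particles. Second,
the doublets in $H$ and $\Delta$ have the same hypercharge and the same
$Z_7$ charge, so that a combination of $Z_7$ and hypercharge is broken
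only by $\sigma$. A $\nu^c\nu$ mass requires at least one power of
$\langle\sigma\rangle$, and a $\nu^cN^c$ mass at least three. We will find
$\langle\sigma\rangle/M_{\rm Pl}\sim10^{-12}$. The $\nu^cN^c$ mass is then
at most of order $M(\langle\sigma\rangle/M_{\rm Pl})^3\sim10^{-11}$ eV,
and $N^c$ can be ignored.

\section{Dirac Neutrino Masses}\label{sec:dirac}

\subsection{Pattern of Neutrino Masses}\label{sec:pattern}

We now find the spectrum that follows from Eq.~\eqref{LF}, without
expanding in $M/M_F$. By a unitary rotation of the $\chi_i$ and a
rephasing of $F$ and $\bar F$, we can make $M_F$ positive and set
\begin{equation}
\lambda_i=\lambda\,(0,0,1),\qquad y_i=y\,(0,\cos\alpha,\sin\alpha),
\qquad \sin\alpha=\frac{|\sum_iy_i^*\lambda_i|}{y\lambda}\,,
\end{equation}
with $y,\lambda>0$. The angle $\alpha$ measures the departure of the two
vectors from orthogonality, and vanishes in Model A. We take
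$\alpha<\pi/2$, since parallel vectors give mass to only one neutrino.

The field $\hat H$ couples $\nu^c$ to a single diagonal component of the
adjoint. We isolate this component by writing
\begin{equation}
F=\frac{S}{\sqrt{30}}\,{\rm diag}(5,-1,-1,-1,-1,-1)+F_\perp\,,
\qquad (F_\perp)^1{}_1=0\,,
\label{Sdef}
\end{equation}
and similarly for $\bar F$. Since $F_\perp$ is traceless, the two terms
are orthogonal, and $S$ is canonically normalized. The GUT-scale mass
terms that involve $\nu_3$ and $\nu_3^c$ are
\begin{equation}
-{\cal L}_{\rm GUT}=
\bar F^1{}_2\big(\lambda M\nu_3+M_FF^2{}_1\big)
+\bar S\Big(\sqrt{\tfrac56}\,\lambda M\nu_3^c+M_FS\Big)+{\rm h.c.}
\label{LGUT}
\end{equation}
All other neutral components of $F$ and $\bar F$ pair up with mass $M_F$.
The two combinations in parentheses are superheavy. The combinations
orthogonal to them,
\begin{equation}
\nu_3'=\cos\theta\,\nu_3-\sin\theta\,F^2{}_1\,,\qquad
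\nu_3'^c=\cos\theta'\,\nu_3^c-\sin\theta'\,S\,,
\end{equation}
remain light. The mixing angles are
\begin{equation}
\tan\theta=\frac{\lambda M}{M_F}\,,\qquad
\tan\theta'=\sqrt{\tfrac56}\,\tan\theta\,,\qquad 0<\theta<\frac\pi2\,.
\label{angles}
\end{equation}
The fields $\ell_3$ and $d_3^c$ mix with their partners in $F$ through the
same angle $\theta$ as $\nu_3$, so the light states have standard weak
interactions.

Electroweak symmetry breaking adds the terms
\begin{equation}
-{\cal L}_{\rm EW}=y_iv_d\big(F^2{}_1\,\nu_i^c+F^2{}_2\,\nu_i\big)
+{\rm h.c.},\qquad
F^2{}_2=-\frac{S}{\sqrt{30}}+(F_\perp)^2{}_2\,.
\label{LEW}
\end{equation}
Up to relative corrections of order $v_{u,d}^2/M_{\rm GUT}^2$, the light
mass matrix is the restriction of Eq.~\eqref{LEW} to the light fields.
Setting the superheavy combinations to zero gives
\begin{align}
-{\cal L}_{\rm EW}\to yv_d\Big[
&-\sin\theta\,\big(\cos\alpha\,\nu_2^c
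+\sin\alpha\cos\theta'\,\nu_3'^c\big)\,\nu_3'\nonumber\\
&+\frac{\sin\theta'}{\sqrt{30}}\,\nu_3'^c\,
\big(\cos\alpha\,\nu_2+\sin\alpha\cos\theta\,\nu_3'\big)\Big]+{\rm h.c.}
\end{align}
By Eq.~\eqref{angles}, the ratio of the two prefactors is
\begin{equation}
\rho\equiv\frac{\sin\theta'}{\sqrt{30}\,\sin\theta}
=\frac{\cos\theta'}{6\cos\theta}\,,\qquad
\frac1{\rho^2}=36\cos^2\theta\,\Big(1+\frac56\tan^2\theta\Big)
=36-6\sin^2\theta\,.
\label{rho}
\end{equation}
The coefficient of $\nu_3'^c\nu_3'$ in the square brackets is
$(-6\rho+\rho)\sin\alpha\sin\theta\cos\theta$. With rows labeled by the
right-handed neutrinos, the mass matrix is therefore
\begin{equation}
M_\nu=-m\begin{pmatrix}
0&0&0\\
0&0&\cos\alpha\\
0&-\rho\cos\alpha&\ 5\rho\cos\theta\sin\alpha
\end{pmatrix},\qquad m=yv_d\sin\theta\,.
\label{Mnu}
\end{equation}
For $\theta\to0$ this reduces to Eq.~\eqref{fierz}.

One neutrino is massless. The determinant of the lower block and the trace
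of $M_\nu^\dagger M_\nu$ give, for the other two masses $m_2\le m_3$,
\begin{align}
m_2m_3&=m^2\rho\cos^2\alpha\,,\label{det}\\
m_2^2+m_3^2&=m^2\big[(1+\rho^2)\cos^2\alpha
+25\rho^2\cos^2\theta\sin^2\alpha\big]\,.
\end{align}
Dividing these and using $R=m_3^2/m_2^2$, we obtain our central result,
\begin{equation}
\sqrt R+\frac1{\sqrt R}
=\frac1\rho+\rho+25\,\rho\cos^2\theta\tan^2\alpha\,.
\label{master}
\end{equation}

The last term is nonnegative, and $z+1/z$ is increasing for $z\ge1$. Hence
for arbitrary couplings
\begin{equation}
m_1=0\,,\qquad R\ \ge\ 36-6\sin^2\theta\ >\ 30\,.
\label{bound}
\end{equation}
In particular the smaller splitting separates the two lightest states, so
the ordering is normal. This requires no flavor symmetry. Moreover, the
dependence on $\alpha$ is multiplied by $\cos^2\theta$. As the mixing
becomes strong, $R$ tends to 30 for any fixed pair of nonparallel coupling
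vectors. In this limit $F^2{}_1$ and $S$ are themselves the light fields,
and the factor $1/\sqrt{30}$ can be read directly from Eq.~\eqref{LEW}.

In Model A, Eq.~\eqref{orth} sets $\alpha=0$, and the spectrum is
\begin{equation}
(m_1,m_2,m_3)=m\,(0,\rho,1)\,,\qquad R=36-6\sin^2\theta\,.
\label{modelA}
\end{equation}
This proves Eq.~\eqref{window}. As $\lambda M/M_F$ runs from zero to
infinity, $m_2/m_3$ changes only from $0.167$ to $0.183$.

\subsection{Corrections to the Pattern}\label{sec:corr}

These results hold at tree level for the operators in Eq.~\eqref{LF}. We
first bound the effect of an arbitrary correction of given size, and then
estimate that size.

Let $\delta M$ be the correction to Eq.~\eqref{Mnu}, after removing any
overall factor. Let its largest singular value be $\epsilon\,m_3^{(0)}$,
where the superscript denotes the uncorrected value. By Weyl's
inequality~\cite{HJ}, adding $\delta M$ changes each ordered singular
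value by at most this amount,
\begin{equation}
|m_i-m_i^{(0)}|\le\epsilon\,m_3^{(0)}\,.
\label{weyl}
\end{equation}
The ordering remains normal if $m_3>\sqrt2\,m_2$. This is guaranteed when
$1-\epsilon>\sqrt2\,(1/\sqrt{30}+\epsilon)$, and so for all
$\epsilon\le0.3$. The ratio $R=(m_3^2-m_1^2)/(m_2^2-m_1^2)$ increases with
$m_1$ and $m_3$ and decreases with $m_2$. For $\epsilon<1/12$ it follows
that
\begin{equation}
\frac{30\,(1-\epsilon)^2}{(1+\sqrt{30}\,\epsilon)^2}\ <\ R\ <\
\frac{36\,(1+2\epsilon)}{1-12\epsilon}\,.
\label{robust}
\end{equation}
The lower bound holds in both models, and the upper bound in Model A.

There are three sources of $\delta M$. The first is operators of higher
dimension, such as
\begin{equation}
\frac{\Sigma^\dagger\Sigma F\bar F}{M_{\rm Pl}}\,,\qquad
\frac{\hat H^\dagger\bar FF\hat H}{M_{\rm Pl}}\,,\qquad
\frac{\sigma\,(H^\dagger\chi)(\hat H^\dagger\chi)}{M_{\rm Pl}^2}\,,\qquad
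\frac{\sigma\,\chi\chi\Sigma\Delta^\dagger}{M_{\rm Pl}^2}\,,
\end{equation}
together with corrections to the kinetic terms. By the selection rule of
Section~\ref{sec:frame}, every contribution to $\delta M$ carries the same
small factor $\langle\sigma\rangle$ as the leading term. For
$M_F\sim\lambda M\sim M_{\rm GUT}$ and coefficients of order one, these
operators give $\epsilon\sim M_{\rm GUT}/M_{\rm Pl}\simeq4\times10^{-3}$,
where we use the reduced Planck mass. The effect of the first two grows as
$1/M_F$, so the adjoint should not lie far below the GUT scale.

The second source is loops of superheavy fields. When their masses are
comparable there are no large logarithms. We then expect contributions of
order $g^2/16\pi^2\simeq2\times10^{-3}$ times group factors, with similar
terms from the Yukawa and quartic couplings. They depend on the full
scalar spectrum, and we have not computed them.

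The third source is running below the GUT scale. At one loop the Dirac
Yukawa matrix obeys
$16\pi^2\,dY_\nu/d\ln\mu=Y_\nu(a-\frac32Y_e^\dagger Y_e)$, where $a$ is
flavor-blind and terms cubic in $Y_\nu$ are negligible~\cite{LRS}. The
gauge and top couplings thus cancel in $R$. The tau coupling gives
$\epsilon\lesssim(3y_\tau^2/32\pi^2)\ln(M_{\rm GUT}/M_Z)\lesssim10^{-4}$.

We therefore regard $\epsilon\simeq(0.5\text{--}1)\times10^{-2}$ as
representative. This is a power-counting estimate and not a bound. For
$\epsilon=0.005$, Eq.~\eqref{robust} gives $28.1<R<38.7$, and for
$\epsilon=0.01$ it gives $26.4<R<41.8$. The corresponding shifts in
$m_2/m_3$ are at most about 4\% and 7\%, and the lightest mass stays below
about $0.5$ meV.

The same inequality shows that corrections of this size cannot turn the
skew-symmetric texture into a normal spectrum. That texture has singular
values $(0,m,m)$. After a correction of norm $\epsilon m$ with
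$\epsilon<1/2$, we have $m_3^2-m_2^2\le4\epsilon m^2$ and
$m_2^2-m_1^2\ge(1-2\epsilon)m^2$. Reproducing Eq.~\eqref{Rexp} would
require $\epsilon\ge(R-1)/(2R+2)=0.47$.

\subsection{Fits to the Data}

We use the normal-ordering results of {\tt NuFit 7.0}~\cite{NuFit}, in the
variant labeled ATM-IC23:
\begin{equation}
\Delta m^2_{21}=(7.451\pm0.070)\times10^{-5}~{\rm eV}^2,\qquad
\Delta m^2_{31}=(2.514\pm0.015)\times10^{-3}~{\rm eV}^2 .
\end{equation}
Treating the errors as independent gives Eq.~\eqref{Rexp}. The JUNO
values~\cite{JUNO} give $R=33.96\pm0.50$. Both lie inside the tree-level
window. In Model A, Eq.~\eqref{modelA} then implies
\begin{equation}
\sin^2\theta=0.38\pm0.06\,,\qquad\frac{\lambda M}{M_F}=0.78\pm0.10\,,
\end{equation}
where the errors are experimental only. The two mass parameters of the
adjoint are comparable, as assumed in Section~\ref{sec:corr}. The overall
scale requires $y\simeq5\times10^{-13}\,(174~{\rm GeV}/v_d)$, which
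corresponds to $\langle\sigma\rangle\sim10^6$ GeV.

In Model B any larger value of $\theta$ is also allowed. Equation
\eqref{master} then fixes $\alpha$, and Eq.~\eqref{det} fixes $yv_d$.
Table~\ref{tab:fits} gives examples. No special alignment of the couplings
is needed in this model. If the direction of $y$ is uniformly distributed
on the unit sphere of $\mathbb C^3$, the probability that $\sin^2\alpha>t$
is $(1-t)^2$. By Eq.~\eqref{master}, the fraction of directions for which
$30<R<36$ is
\begin{equation}
1-\frac1{(1+T)^2}\,,\qquad
T=\frac{37/6-\rho-1/\rho}{25\rho\cos^2\theta}\,.
\end{equation}
This is 52\% for $\lambda M/M_F=2$ and 75\% for $\lambda M/M_F=3$.

\begin{table}[t]
\begin{tabular}{||c|c|c|c|c|c||}
\hline\hline
Fit & Model & $\lambda M/M_F$ & $1/\rho^2$ & $\alpha$ & $yv_d$ (meV)\\
\hline
Fit 1 & A & 0.777 & 33.74 & $0$ & 81.7\\
Fit 2 & B & 2 & 31.20 & $26.2^\circ$ & 61.2\\
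Fit 3 & B & 3 & 30.60 & $37.6^\circ$ & 65.1\\
\hline\hline
\end{tabular}
\caption{Solutions of Eqs.~\eqref{det} and \eqref{master} for the central
values of the two mass splittings.}
\label{tab:fits}
\end{table}

It remains to check that the mixing angles and the charged fermion masses
can be reproduced. In the family basis of Section~\ref{sec:pattern},
Eq.~\eqref{LY} gives
\begin{equation}
M_e=\frac{v_d\hat M}{M_{\rm Pl}}\Big(-\tfrac32h-\tfrac32h'\Big)K,\qquad
M_d=\frac{v_d\hat M}{M_{\rm Pl}}\Big(-\tfrac32h+h'\Big)K,
\end{equation}
where $K={\rm diag}(1,1,\cos\theta)$ and the rows are labeled by $\psi_i$.
The coupling $\psi F\Delta$ adds a common term to the third columns, which
can be absorbed into $h$. The map from $(h,h')$ to $(M_e,M_d)$ is
invertible, so both matrices are arbitrary. Together with $y_u$, they
accommodate all the quark masses and mixings. In the basis of neutrino
mass eigenstates, the choice $M_e={\rm diag}(m_e,m_\mu,m_\tau)\,U$ yields
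any desired PMNS matrix $U$. The mixing angles and the $C\!P$ phase are
thus inputs, as they are in Ref.~\cite{CDMT}, and fitting them has no
effect on $R$.

With $m_1=0$, $\sin^2\theta_{12}=0.304$ and $\sin^2\theta_{13}=0.0224$,
the masses probed by cosmology and by beta decay are
\begin{equation}
\sum m_i=58.8\pm0.2~{\rm meV},\qquad
m_\beta=\Big(\sum|U_{ei}|^2m_i^2\Big)^{1/2}=8.9~{\rm meV}.
\end{equation}
The corrections of Section~\ref{sec:corr} can raise the sum by about
$0.5$ meV. The model would be excluded by an inverted ordering, by a sum
appreciably above 60 meV, or by the observation of neutrinoless double
beta decay.

\section{Other Messengers and Other Groups}\label{sec:other}

The adjoint is one of only four messengers that generate the operator
$(H^\dagger\chi_i)(\hat H^\dagger\chi_j)$ by a single tree-level exchange.
The messenger is either a scalar in
$\bar{\bf 6}\otimes\bar{\bf 6}=\overline{\bf 15}\oplus\overline{\bf 21}$,
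or a vector-like fermion in
$\bar{\bf 6}\otimes{\bf 6}={\bf 1}\oplus{\bf 35}$. The $\overline{\bf 15}$
gives the skew-symmetric matrix of Ref.~\cite{CDMT} and an inverted
spectrum. The $\overline{\bf 21}$ gives an arbitrary symmetric matrix and
makes no prediction. The singlet couples to only one combination of the
lepton doublets, and so gives only one nonzero mass. The adjoint is
therefore the only choice that both predicts the normal ordering and
generates a solar splitting.

The calculation of Section~\ref{sec:pattern} extends to any $SU(N)$ under
which $\nu$ and $\nu^c$ belong to one antifundamental, with the couplings
of Eq.~\eqref{LF}. The matrix in Eq.~\eqref{Sdef} becomes
${\rm diag}(N-1,-1,\dots,-1)/\sqrt{N(N-1)}$, so that
$\tan^2\theta'=(1-1/N)\tan^2\theta$ and $\rho=\cos\theta'/(N\cos\theta)$.
The same steps give
\begin{equation}
\sqrt R+\frac1{\sqrt R}
=\frac1\rho+\rho+(N-1)^2\rho\cos^2\theta\tan^2\alpha\,,\qquad
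\frac1{\rho^2}=N^2-N\sin^2\theta\,.
\end{equation}
Hence $R>N(N-1)$ for arbitrary couplings, and $N(N-1)<R<N^2$ for
orthogonal ones.

These windows do not overlap, and the measured ratio lies in the one with
$N=6$. For a unified theory the same conclusion follows without any flavor
assumption. Placing $d^c$, the lepton doublet and $\nu^c$ in one
antifundamental requires $N\ge6$, while $N\ge7$ gives $R>42$. Even a
correction with $\epsilon=0.01$ lowers this bound only to $36.3$, as
follows from Eq.~\eqref{robust} with 42 in place of 30.

The prediction is specific to Dirac neutrinos. If the right-handed
neutrinos had a large and arbitrary Majorana mass matrix, the seesaw would
preserve the massless state but leave the other two masses free.

\section{Conclusion}\label{sec:concl}

We have shown that a single vector-like adjoint fermion in an $SU(6)$ GUT
generates both the atmospheric and the solar neutrino masses, in a ratio
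controlled by the tracelessness of the adjoint. At tree level the
neutrinos are Dirac particles with a normal ordering, the lightest is
massless, and $\Delta m^2_{31}/\Delta m^2_{21}>30$ for any couplings. A
family-dependent $Z_3$ confines the ratio to the interval from 30 to 36,
which contains the measured value. The remaining corrections to $m_2/m_3$
are estimated at several percent. The model can be tested by the
determination of the mass ordering, by a cosmological measurement of
$\sum m_i\simeq59$ meV, and by searches for neutrinoless double beta
decay.

\end{document}
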